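# Signed Decompositions of Strategy-Proof Random Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbard showed that every strategy-proof random voting rule is a mixture of two kinds of elementary rules. No counterpart has been available for allocating objects, where a strategy-proof mechanism need not be a lottery over deterministic strategy-proof ones. We show that a counterpart exists once weights may be negative. For any number of agents and any capacities, every strategy-proof mechanism is an affine combination of deterministic mechanisms in which either one agent chooses or a group runs top trading cycles. This follows from a decomposition that holds under any feasibility constraint. As an application, when there are as many objects as agents, no strategy-proof improvement on random serial dictatorship can be confined to three agents.

*JEL* classification: C78, D47, D71, D82.

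## 1 Introduction

A designer who wants truthful reports would like to know which mechanisms are available before choosing among them. For voting by lottery, this was settled long ago. Gibbard (1977) showed that every strategy-proof rule is a mixture of *unilateral* rules, which listen to one voter, and *duples*, which choose between two fixed alternatives. His theorem assumes nothing besides strategy-proofness, so other axioms can be studied by asking which mixtures satisfy them.

The allocation of objects has developed differently. Shapley and Scarf (1974) introduced Gale's top trading cycles algorithm, and Roth (1982) proved it strategy-proof. Svensson (1999), Pápai (2000), and Pycia and Ünver (2017) characterized classes of deterministic mechanisms, each by combining strategy-proofness with further axioms. For random allocation, the literature following Bogomolnaia and Moulin (2001) has a local *test* for strategy-proofness (Mennle and Seuken, 2021). It also describes some subclasses, such as the separable envy-free mechanisms of Shende and Purohit (2023) and the two-object mechanisms of Ben Zaquen and Holzman (2026). To our knowledge, it has no list of building blocks for the whole class.

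The natural way to obtain such a list is to write each random mechanism as a lottery over deterministic ones. This fails for strategy-proofness (Pycia and Ünver, 2015), even under ex post efficiency (Brandt, Greger, and Romen, 2023); see Gaurav, Picot, and Sen (2017) for a related failure in voting. The class is also larger than was expected. Basteck and Ehlers (2025) found that random serial dictatorship is not its only ex post efficient member that treats equals equally.

We argue that the obstacle is only the sign of the weights, and we make four contributions.

First, we give the analogue of Gibbard's theorem for object allocation (Theorem 1). Every strategy-proof mechanism is a signed mixture of two kinds of deterministic strategy-proof mechanisms. In the first, only one agent can affect what she herself receives. In the second, a group runs top trading cycles, provided that everyone else submits a prescribed report. Signed mixtures of these are exactly the solutions of the linear equations that strategy-proofness imposes.

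Second, we show where each ingredient is needed. If there is a spare seat, the first kind of mechanism suffices. If there are as many objects as agents, one copy of each, then trading cycles of every length are needed (Proposition 1).

Third, we derive these results from a decomposition that holds for any feasibility constraint (Theorem 2). Duples in voting and trading cycles in allocation turn out to be two instances of Cramer's rule.

Finally, we take up Zhou's (1990) question of whether a strategy-proof mechanism can improve on random serial dictatorship. Erdil (2014) found an improvement when agents have outside options. With as many objects as agents, Basteck and Ehlers (2025) ruled out boundedly invariant improvements. The recent preprint *Improving Random Serial Dictatorship through Correlated Lotteries* (2026) rules out improvements confined to two agents. We rule out those confined to three, in markets of every size (Theorem 3). We do not settle Zhou's question in general.

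Our proofs draw on several classical tools. We expand each agent's assignment by the inversion of Block and Marschak (1960) and Falmagne (1978). Signed mixtures of this kind appear in single-agent choice theory (Dogan and Yildiz, 2023). We also use Rado's (1942) theorem, the matrix-tree theorem, the cycle-removal argument familiar from Wilson (1996), and alternating sums over profiles in the manner of Walker (1980).

Section 2 sets out the model, and Section 3 states the characterization. Section 4 treats general constraints, Section 5 gives the application, and Section 6 concludes. Proofs are collected in the appendices.

## 2 The Model

Let $N$ be a set of $n\ge2$ agents and $A$ a finite set of objects. Object $a$ has an integer capacity $q_a\ge1$, and $\sum_a q_a\ge n$. The market is **tight** if $\sum_a q_a=n$ and **slack** otherwise. An outside option is an object of capacity $n$.

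An **allocation** is a non-negative $N\times A$ matrix whose rows sum to one and whose column $a$ sums to at most $q_a$. It is **deterministic** if its entries are zero or one. We identify each object with the corresponding unit vector in $\mathbb R^A$. For $x\in\mathbb R^A$ and $S\subseteq A$, we write $x(S)=\sum_{a\in S}x_a$.

Let $\mathcal P$ be the set of linear orders over $A$. An **upper set** of $P_i\in\mathcal P$ consists of its $k$ best objects, for some $k$. For non-empty $O\subseteq A$, let $t_O(P_i)$ be the best object in $O$. A **mechanism** $\varphi$ maps each profile $P\in\mathcal P^N$ to an allocation, with $\varphi_i(P)$ denoting the lottery of agent $i$.

### 2.1 Strategy-proofness

A mechanism is **strategy-proof** if $\varphi_i(P)(S)\ge\varphi_i(P_i',P_{-i})(S)$ for each $i$, $P$, $P_i'$, and upper set $S$ of $P_i$.

Following Gibbard (1977), we separate this into equations and inequalities. A map $h:\mathcal P\to\mathbb R^A$ is **localized** if $h(P_i)(S)=h(P_i')(S)$ whenever $S$ is an upper set of both $P_i$ and $P_i'$. A mechanism is localized if each $\varphi_i(\cdot,P_{-i})$ is. It is **non-perverse** if raising an object by one place never lowers an agent's probability of receiving it.

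A mechanism is strategy-proof if and only if it is localized and non-perverse. Necessity is immediate. For sufficiency, pass from a false report to the true one by adjacent swaps, each of which corrects an inversion. Each swap can only move probability from the worse of the two objects to the better.

### 2.2 Signed mixtures

A **signed mixture** of mechanisms $\varphi^1,\dots,\varphi^r$ is a sum $\sum_s\lambda_s\varphi^s$ with $\sum_s\lambda_s=1$. The weights are real numbers that do not depend on the profile. If they are non-negative, the mixture is a **lottery**.

**Example 1** (Negative weights). Let $|A|=n\ge3$, with unit capacities. Give agent 1 each of her two best objects with probability $\frac12$, and divide the remainder equally among the others. This mechanism is strategy-proof.

It is not a lottery over deterministic strategy-proof mechanisms. In each of those, given the others' reports, agent 1 receives her best object from some set. She never receives an object below her second, so each set omits at most one object. Yet each of the $n$ objects must be omitted with probability $\frac12$.

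Now let $\varphi^O$ give agent 1 her best object in $O$ and assign the remaining objects uniformly at random. This is a lottery over deterministic strategy-proof mechanisms, and the mechanism above equals
$$\tfrac12\sum_{a\in A}\varphi^{A\setminus\{a\}}-\left(\tfrac n2-1\right)\varphi^A.\qquad\blacksquare$$

## 3 Unilateral and Trading Mechanisms

A deterministic mechanism is **unilateral** if there is an agent $i$ such that:

1. agent $i$ receives her best object from a non-empty set that depends only on $P_{-i}$, and
2. no other agent's object depends on that agent's own report.

Constant deterministic mechanisms are unilateral.

A **trading mechanism** is specified by:

- a deterministic allocation, in which $e_j$ denotes the endowment of agent $j$;
- a non-empty set $T$ of traders whose endowments are distinct objects;
- for each $j\in T$, a set $O_j$ with $e_j\in O_j\subseteq\{e_l:l\in T\}$; and
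- a list $Q_{-T}$ of reports for the agents outside $T$.

Agents outside $T$ always keep their endowments. If $P_{-T}\ne Q_{-T}$, so do the traders. If $P_{-T}=Q_{-T}$, the traders run top trading cycles with restricted choices. Each remaining trader $j$ points to the trader who owns her best remaining object in $O_j$, possibly herself. The members of a cycle receive the objects they point to and leave, and the process repeats.

Unilateral mechanisms are plainly strategy-proof. Trading mechanisms are strategy-proof by Roth (1982), since they apply top trading cycles after demoting the objects outside $O_j$ to the bottom of $j$'s report.

**Theorem 1.** *A mechanism is localized if and only if it is a signed mixture of unilateral and trading mechanisms. Hence it is strategy-proof if and only if it is such a mixture and is non-perverse. If the market is slack, unilateral mechanisms suffice.*

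Deterministic and random strategy-proof mechanisms therefore have the same affine hull. In particular, any linear equation among assignment probabilities, within or across profiles, that holds for unilateral and trading mechanisms holds for every strategy-proof mechanism. The theorem can also be read without negative weights.

**Corollary 1.** *For each market there are a mechanism $\rho$ and an $\varepsilon>0$ such that, for every strategy-proof $\varphi$, the mechanism $\varepsilon\varphi+(1-\varepsilon)\rho$ is a lottery over unilateral and trading mechanisms.*

One might hope to manage with pairwise trades, much as Gibbard manages with pairs of alternatives. The next result shows that this is impossible.

**Proposition 1.** *Let $|A|=n$, with unit capacities, and let $2\le k\le n$. Some trading mechanism with $k$ traders is not a signed mixture of localized mechanisms in each of which fewer than $k$ agents can affect their own lotteries.*

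## 4 General Feasibility Constraints

In this section each agent $i$ has her own finite set of outcomes $A_i$ and may report any linear order over it. For non-empty $O\subseteq A_i$, let $L_O$ be the space of vectors supported on $O$ whose coordinates sum to zero. Let $V=\bigoplus_iL_{A_i}$. For $Z\subseteq N$, let $V_Z$ consist of the elements of $V$ whose rows outside $Z$ vanish. We regard $j$'s space $L_O$ as a subspace of $V_{\{j\}}$.

A feasibility constraint enters through the subspace $D\subseteq V$ spanned by differences of feasible allocations. Let $\mathcal L(D)$ be the space of maps $\Delta$ from profiles to $D$ such that each row $\Delta_i$ is localized in $P_i$. A mechanism is localized if and only if its difference from a constant mechanism lies in $\mathcal L(D)$.

Think of $Z$ as a set of agents who absorb whatever adjustment feasibility requires. Let $\pi_Z:V\to V/(D+V_Z)$ be the quotient map. A **circuit** consists of $Z$, a non-empty set $T\subseteq N\setminus Z$, and sets $O_j\subseteq A_j$ with $|O_j|\ge2$ for $j\in T$, such that
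$$\dim\sum_{j\in T}\pi_Z(L_{O_j})=|T|-1$$
and
$$\dim\sum_{j\in T'}\pi_Z(L_{O_j})\ge|T'|\quad\text{for each non-empty }T'\subsetneq T.$$

For each circuit, fix points $e_j\in O_j$, a numbering of $T$, and a basis of the space in the first display. Put
$$\xi_j=t_{O_j}(P_j)-e_j,\qquad F_j=(-1)^j\det\big(\pi_Z\xi_l:l\in T\setminus\{j\}\big),$$
where an empty determinant is one. Cramer's rule gives $\sum_jF_j\,\pi_Z\xi_j=0$. We can therefore fix $z(P_T)\in V_Z$ such that $\sum_jF_j\xi_j+z(P_T)\in D$. The **exchanges** of the circuit are the maps
$$P\mapsto\phi(P_{-(T\cup Z)})\Big(\sum_{j\in T}F_j\,\xi_j+z(P_T)\Big),$$
where $\phi$ is any real function. A **passive exchange** is a map $P\mapsto\phi(P_{-Z})z$ with $z\in D\cap V_Z$.

Every exchange lies in $\mathcal L(D)$. Indeed, $\phi F_j$ does not depend on $P_j$, and no row outside $T$ depends on its owner's report.

**Theorem 2.** *However the choices above are fixed, $\mathcal L(D)$ is spanned by the exchanges of circuits and the passive exchanges.*

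**Example 2** (Voting). Let all agents share one set of outcomes, and let $D$ consist of the elements of $V$ with identical rows. If some agent lies outside $T\cup Z$, then $\pi_Z$ is injective on $V_T$, and there is no circuit. If $T\cup Z=N$, the dimension in the first condition equals $\sum_{j\in T}(|O_j|-1)-\dim\bigcap_{j\in T}L_{O_j}$. This is $|T|-1$ only if $|T|=1$ or all the $O_j$ are the same pair. The first case gives Gibbard's unilaterals and the second his duples. $\blacksquare$

For object allocation, circuits with $Z\ne\emptyset$ lead to unilateral mechanisms, and circuits with $Z=\emptyset$ lead to trading cycles.

## 5 Improving on Random Serial Dictatorship

Let $|A|=n\ge3$, with unit capacities. A mechanism is **ex post efficient** if each of its allocations is a lottery over Pareto efficient deterministic allocations. Random serial dictatorship is strategy-proof and ex post efficient. Say that $\psi$ **weakly dominates** $\varphi$ if $\psi_i(P)(S)\ge\varphi_i(P)(S)$ for each $i$, $P$, and upper set $S$ of $P_i$.

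**Theorem 3.** *Let $\varphi$ and $\psi$ be strategy-proof. Suppose that $\varphi$ is ex post efficient and that $\psi$ weakly dominates $\varphi$. Choose three agents, fix the reports of all the others, and consider the profiles obtained by varying the three remaining reports. If $\psi$ and $\varphi$ give the other agents the same lotteries at all of these profiles, then $\psi=\varphi$ at all of them.*

The proof first shows that there can be no improvement when the three rankings nearly agree. Theorem 2 then extends this conclusion to all rankings, because it leaves very few ways for an agent's gain to depend on the other two reports.

## 6 Concluding Remarks

Strategy-proof random mechanisms are not lotteries over deterministic strategy-proof ones, but the two classes have the same linear structure. In object allocation, that structure is generated by individual choice and by trading cycles.

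Theorem 1 solves the equations imposed by strategy-proofness. It leaves non-negativity and non-perverseness as inequalities on the weights, and it does not describe the extreme points of the set of strategy-proof mechanisms. Its building blocks are also not efficient in general. We do not know whether every strategy-proof and ex post efficient mechanism is a signed mixture of deterministic mechanisms with both properties.

Whether an improvement on random serial dictatorship can be spread over many agents also remains open. With four or more participants, the weight of a pairwise trade can depend jointly on two other rankings that are far apart. The averaging step in our proof of Theorem 3 does not reach such terms.

# Appendices

## A Proofs from Section 4

The first two lemmata concern a single agent, with outcome set $A$.

**Lemma 1.** *If $h:\mathcal P\to L_A$ is localized, then $h=\sum_{O\ne\emptyset}\mu_Ot_O$ for some numbers $\mu_O$ with $\sum_O\mu_O=0$.*

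*Proof.* Let $r(S)$ be the common value of $h(P_i)(S)$ over the orders having $S$ as an upper set. Then $r(\emptyset)=r(A)=0$. By Möbius inversion there are numbers $\mu_O$ with $\sum_{\emptyset\ne O\subseteq Y}\mu_O=-r(A\setminus Y)$ for every $Y\subseteq A$. Taking $Y=A$ gives $\sum_O\mu_O=0$.

If $S$ is an upper set of $P_i$, then $t_O(P_i)\in S$ exactly when $O$ meets $S$. So $\sum_O\mu_Ot_O(P_i)$ puts mass $-\sum_{O\subseteq A\setminus S}\mu_O=r(S)$ on $S$. A vector is determined by its masses on the upper sets of $P_i$. $\square$

For each $O$ with $|O|\ge2$, fix an element $o(O)\in O$. Let $a\in O\setminus\{o(O)\}$. For each $B\subseteq O\setminus\{a,o(O)\}$, choose an order $P^B$ that lists $(A\setminus O)\cup B$ first, then $a$, then $o(O)$, and then the remaining objects. Let $\hat P^B$ be the same order with $a$ and $o(O)$ swapped. For a function $f$ on $\mathcal P$, define
$$\Lambda_{O,a}f=\sum_B(-1)^{|B|}\big[f(P^B)-f(\hat P^B)\big].$$

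**Lemma 2.** *The functional $\Lambda_{O,a}$ annihilates constants and every $t_{O'}$ with $O'\ne O$. Moreover, $\Lambda_{O,a}t_O=a-o(O)$.*

*Proof.* The difference $t_{O'}(P^B)-t_{O'}(\hat P^B)$ equals $a-o(O)$ if $\{a,o(O)\}\subseteq O'\subseteq O\setminus B$, and it is zero otherwise. For $O'\subseteq O$, the sum of $(-1)^{|B|}$ over $B\subseteq O\setminus O'$ is one if $O'=O$ and zero otherwise. $\square$

We use the following form of Rado's (1942) theorem. Subspaces $(W_j)_{j\in T}$ contain linearly independent vectors $w_j\in W_j$ if and only if $\dim\sum_{j\in T'}W_j\ge|T'|$ for every $T'\subseteq T$.

*Proof of Theorem 2.*

**Step 1: A basis.** For each $i$ and each $O\subseteq A_i$ with $|O|\ge2$, choose a non-zero vector $v_{i,O}\in L_O$. Choose these vectors generically, in the following sense. For every $Z$ and every family $(O_j)_{j\in T}$, the vectors $\pi_Zv_{j,O_j}$ are independent whenever some vectors from the spaces $\pi_Z(L_{O_j})$ are. This is possible because it only requires finitely many non-zero polynomials not to vanish.

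Extend $u_{i,O,1}=v_{i,O}$ to a basis $(u_{i,O,s})_s$ of $L_O$, and write
$$t_O(P_i)-o(O)=\sum_sx_{i,O,s}(P_i)\,u_{i,O,s}.$$
The constant function $1$ and the functions $x_{i,O,s}$ are linearly independent. To see this, apply each $\Lambda_{O,a}$ to a linear relation among them, and note that the vectors $a-o(O)$ span $L_O$. Extend these functions to a basis $\mathcal B_i$ of the real functions of $P_i$. The products $\prod_ib_i(P_i)$, for $b\in\prod_i\mathcal B_i$, form a basis of the real functions of the profile.

**Step 2: Coefficients.** Let $\Delta\in\mathcal L(D)$. By Lemmata 1 and 2, each row can be written uniquely as
$$\Delta_i(P)=w_i(P_{-i})+\sum_{|O|\ge2}\mu_{i,O}(P_{-i})\big(t_O(P_i)-o(O)\big),\qquad w_i(P_{-i})\in L_{A_i}.$$
Given $b$, partition the agents into three sets:

- $Z(b)$, those with $b_i=1$;
- $J(b)$, those with $b_i=x_{i,O_i,1}$ for some set $O_i$; and
- $R(b)$, the rest.

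The **rank** of $b$ is the pair $(|Z(b)|,|R(b)|)$, and we order ranks lexicographically. For $i\in J(b)$, let $\gamma_i(b)$ be the coefficient of $\prod_{j\ne i}b_j$ in $\mu_{i,O_i}$. Every coefficient of every $\mu_{i,O}$ is $\gamma_i(b)$ for some $b$.

We now subtract exchanges from $\Delta$ so as to make $\gamma(b)=0$ for all $b$, proceeding in increasing order of rank.

**Step 3: A linear dependency.** Suppose that $\gamma$ vanishes at all ranks below that of $b$, and write $Z=Z(b)$. The coefficient of $\prod_ib_i$ in $\Delta$ is an element of $D$. Its row $i\in J(b)$ is $\gamma_i(b)v_{i,O_i}$.

Its rows in $R(b)$ vanish. If $b_i$ is not one of the functions $x_{i,O,s}$, this is clear. If $b_i=x_{i,O,s}$ with $s\ge2$, the row is $\gamma_i(b')u_{i,O,s}$, where $b'$ replaces $b_i$ by $x_{i,O,1}$ and so has lower rank. Hence
$$\sum_{i\in J(b)}\gamma_i(b)\,\pi_Zv_{i,O_i}=0.$$

Every linear dependency is a combination of dependencies supported on minimal dependent sets. Let $T\subseteq J(b)$ be such a set. Its proper subsets are independent, so they satisfy Rado's inequality, and $\sum_{j\in T}\pi_Z(L_{O_j})$ has dimension at least $|T|-1$. By genericity and Rado's theorem, $T$ itself must violate the inequality. Thus $(Z,T,(O_j)_{j\in T})$ is a circuit.

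**Step 4: Elimination.** Take the exchange of this circuit with $\phi=\prod_{k\notin T\cup Z}b_k$. Its only non-zero $\mu$-functions are $\mu_{j,O_j}=\phi F_j$ for $j\in T$.

Each $F_j$ is multilinear in the vectors $\xi_l$, for $l\in T\setminus\{j\}$. Each $\xi_l$ is a constant vector plus $\sum_sx_{l,O_l,s}u_{l,O_l,s}$. In expanding $F_j$, choosing the constant for some $l$ enlarges $Z(b)$. If no constant is chosen, choosing some $s\ge2$ enlarges $R(b)$. Either way the rank rises. The one remaining term contributes
$$(-1)^j\det\big(\pi_Zv_{l,O_l}:l\in T\setminus\{j\}\big)$$
to $\gamma_j(b)$. By Cramer's rule, these numbers form a dependency supported on $T$. It is non-zero because proper subsets of $T$ are independent, and so it spans the dependencies supported on $T$.

We can therefore subtract a combination of exchanges that sets $\gamma(b)=0$ and otherwise changes $\gamma$ only at higher ranks. After finitely many such steps, every $\mu_{i,O}$ is zero.

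**Step 5: The remainder.** Now no row depends on its owner's report. The coefficient of $\prod_ib_i$ in $\Delta$ therefore lies in $D\cap V_{Z(b)}$, and $\prod_ib_i$ does not depend on the reports of $Z(b)$. Each term of $\Delta$ is thus a passive exchange. $\square$

## B Proofs from Section 3

Let $A_i=A$ for all $i$, and let $D_0=\{d\in V:\sum_id_i=0\}$. In the next lemma, the numbers of agents and objects are arbitrary.

A **transfer** is a map whose only non-zero rows are
$$\Delta_i=-\Delta_k=\phi(P_{-\{i,k\}})\,h(P_i),$$
where $i\ne k$ and $h:\mathcal P\to L_A$ is localized. We call $i$ its chooser and $k$ its absorber.

Next, take a set $T$ of agents, distinct objects $(e_j)_{j\in T}$, and sets $O_j$ with $e_j\in O_j\subseteq\{e_l:l\in T\}$. Let each $j\in T$ point to the owner of $t_{O_j}(P_j)$. Let $I_j=1$ if no cycle avoids $j$, and let $I_j=0$ otherwise. Loops count as cycles. The **cycle term** $C^T$ has row
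$$C^T_j=I_j\cdot\big(t_{O_j}(P_j)-e_j\big)$$
for $j\in T$, and its other rows are zero. It carries out the trade along the cycle when there is exactly one cycle, and it does nothing otherwise.

**Lemma 3.** *The space $\mathcal L(D_0)$ is spanned by transfers and maps $\phi(P_{-T})C^T$. It suffices to use one cycle term for each circuit $(\emptyset,T,(O_j)_{j\in T})$. Such a circuit has $|T|=|\bigcup_jO_j|\ge2$. In its cycle term, $I_j$ is, up to sign, the determinant $F_j$ of Section 4.*

*Proof.* We apply Theorem 2. If $Z\ne\emptyset$, then $D_0+V_Z=V$. So every circuit has $T=\{j\}$, and we may place $z=\mp\xi_j$ in a single row of $Z$. The resulting exchanges are transfers. Passive exchanges are sums of transfers with constant $h$.

If $Z=\emptyset$, summing the rows identifies $V/D_0$ with $L_A$. Consider a circuit and put $K=\bigcup_jO_j$. The dimension of $\sum_jL_{O_j}$ is $|K|$ minus the number of connected components of the hypergraph $(O_j)_{j\in T}$. Dimensions add over components. If there were several components, the inequalities for proper subsets would give dimension at least $|T|$. So there is one component, and $|K|=|T|\ge2$.

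Each non-empty proper subset $T'$ has $|\bigcup_{j\in T'}O_j|>|T'|$. By Hall's theorem, we may therefore choose the points $e_j\in O_j$ to be distinct.

Form the square matrix whose column $j$ is $e_j-t_{O_j}(P_j)$ and whose row $l$ is indexed by $e_l$. Its columns sum to zero, so the cofactor of an entry does not depend on the entry's row. Take coordinates on $L_K$ by deleting one row. Then $F_j$ is, up to a sign common to all $j$, the principal minor that omits $j$.

If some cycle avoids $j$, the columns of its members sum to zero, and this minor is zero. Otherwise the submatrix is the identity minus a nilpotent matrix, and the minor is one. So the minor equals $I_j$. $\square$

**Lemma 4.** *Each map $\phi(P_{-T})C^T$ is a linear combination of differences between trading mechanisms and constant deterministic mechanisms.*

*Proof.* Let $\tau(P_T)$ be the outcome of top trading cycles with the sets $(O_j)_{j\in T}$, minus the endowment. For non-empty $U\subseteq T$, let $C^U$ be the cycle term for $U$ with the sets $O_j\cap\{e_l:l\in U\}$.

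Let $E_U=1$ if the algorithm can remove all of $T\setminus U$ through successive cycles that lie within $T\setminus U$, and let $E_U=0$ otherwise. Then $E_U$ depends only on $P_{T\setminus U}$, and $E_T=1$. We claim that
$$\tau=\sum_{\emptyset\ne U\subseteq T}E_U\,C^U.\tag{1}$$

Distinct cycles are disjoint, and removing one leaves the others intact. So the order of removal affects neither the outcome of the algorithm nor the result of the following partial run. Fix $j\in T$, and remove cycles that avoid $j$ until there are none. Let $U_j$ be the set of remaining traders.

The pointers of all the other remaining traders now lead to $j$. She therefore receives her best object in $O_j\cap\{e_l:l\in U_j\}$. For $U\ni j$, we have $U_j=U$ exactly when $E_U=1$ and, with only $U$ present, no cycle avoids $j$. This proves row $j$ of (1).

Multiplying (1) by $\phi$ gives
$$\phi\,C^T=\phi\,\tau-\sum_{\emptyset\ne U\subsetneq T}(\phi E_U)\,C^U.$$
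Each $\phi E_U$ depends only on $P_{-U}$, so induction on $|T|$ applies to the terms in the sum. For $\phi\tau$, extend $(e_j)_{j\in T}$ to a deterministic allocation. Write $\phi$ as a linear combination of indicators of single lists $Q_{-T}$. Each indicator times $\tau$ is a trading mechanism minus that allocation. $\square$

*Proof of Theorem 1.* Unilateral and trading mechanisms are localized, and so are their signed mixtures.

Conversely, let $\varphi$ be localized, and let $\Delta$ be its difference from a constant deterministic mechanism. It suffices to write $\Delta$ as a linear combination of differences of unilateral and trading mechanisms.

**Tight markets.** Here $\Delta\in\mathcal L(D_0)$. By Lemmata 3 and 4, only transfers remain to be treated. By Lemma 1 and linearity, we may assume that $h=t_O-t_{O'}$ and that $\phi$ is the indicator of one list $Q_{-\{i,k\}}$.

For each $P_i$, define deterministic allocations $y(P_i)$ and $y'(P_i)$ as follows. If $t_O(P_i)\ne t_{O'}(P_i)$, let $y(P_i)$ give the former object to $i$ and the latter to $k$. Let $y'(P_i)$ exchange these two assignments. If the two objects coincide, let $y(P_i)=y'(P_i)$ give that object to $i$.

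Let $\psi'(P)=y'(P_i)$. Let $\psi(P)=y(P_i)$ if $P_{-\{i,k\}}=Q_{-\{i,k\}}$, and let $\psi(P)=y'(P_i)$ otherwise. In both mechanisms, $i$ receives her best object in $O$ or in $O'$, and the choice of set does not depend on her report. The object of $k$ does not depend on $P_k$. Every other agent's object depends only on $P_i$. So both mechanisms are unilateral, and $\psi-\psi'$ is the given transfer.

**Slack markets.** Apply Theorem 2 with $D=V$. Every circuit then has one member, and we may take $z=0$. So $\Delta$ is a combination of maps with a single non-zero row $\phi(P_{-i})h(P_i)$. Again we may assume that $h=t_O-t_{O'}$ and that $\phi$ is the indicator of one list $Q_{-i}$.

There are at least $n+1$ seats. For each $P_i$, we can therefore seat the other agents while leaving both $t_O(P_i)$ and $t_{O'}(P_i)$ available to $i$. Let $y(P_i)$ and $y'(P_i)$ complete this seating by giving her the former and the latter object, respectively. Define $\psi$ and $\psi'$ as before, now conditioning on $P_{-i}=Q_{-i}$. Both are unilateral, and their difference is the given map. $\square$

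*Proof of Corollary 1.* Among the finitely many unilateral and trading mechanisms, choose an affine basis of their affine hull. Let $\rho$ be the uniform lottery over this basis. By Theorem 1, each strategy-proof $\varphi$ has unique weights in this basis. These are affine functions of $\varphi$, so they are bounded on the compact set of strategy-proof mechanisms. For small $\varepsilon$, all the weights of $\varepsilon\varphi+(1-\varepsilon)\rho$ are therefore non-negative. $\square$

*Proof of Proposition 1.* Label the objects $a_1,\dots,a_n$, and endow agent $j$ with $a_j$. For $j<k$, let $O_j=\{a_j,a_{j+1}\}$. For $j\ge k$, let $O_j=\{a_j,a_1\}$. Give each agent $j$ two reports that rank $O_j$ at the top and differ only in the order of these two objects.

For a localized mechanism, take the alternating sum of its allocations over the resulting $2^n$ profiles. Row $j$ of this sum is a multiple $c_j$ of the difference of the two objects in $O_j$. All column sums vanish.

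For $j>k$, only row $j$ involves $a_j$, so $c_j=0$. The columns $a_1,\dots,a_k$ then force $|c_1|=\dots=|c_k|$. If fewer than $k$ agents can affect their own lotteries, then $c_j=0$ for some $j\le k$, and the whole sum is zero. The same holds for signed mixtures of such mechanisms.

Now take the trading mechanism with $T=\{1,\dots,k\}$ and the sets $O_1,\dots,O_k$. Let $Q_{-T}$ consist of one of the two reports of each remaining agent. This mechanism departs from the endowment at exactly one of the $2^n$ profiles, so its alternating sum is non-zero. $\square$

## C Proof of Theorem 3

Call the three agents $1,2,3$, and let $m=|A|$. From now on, a profile consists of their three reports. Let $\Delta$ consist of their rows of $\psi-\varphi$. Then $\Delta\in\mathcal L(D_0)$ for these three agents. We must show that $\Delta=0$.

Let $g_i(S;P_{-i})$ be the common value of $\Delta_i(P)(S)$ over the reports $P_i$ that have $S$ as an upper set. By dominance, $g_i\ge0$. An upper set $S$ of $P_i$ with $g_i(S;P_{-i})>0$ is a **gain set** of $i$ at $P$.

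Say that $i$ **buys** $a$ if $\Delta_{ia}(P)>0$, and that she **sells** $a$ if $\Delta_{ia}(P)<0$. If $U$ is the set of objects she ranks above $a$, then
$$\Delta_{ia}(P)=g_i(U\cup\{a\};P_{-i})-g_i(U;P_{-i}).$$
So if she buys $a$, then $U\cup\{a\}$ is a gain set. If she sells $a$, then $U$ is a gain set. In particular, she neither sells her top object nor buys her last. A gain set remains one if she reorders objects within it or within its complement.

**Lemma 5.** *Each gain set of $i$ omits some object that is not the top object of either other agent.*

*Proof.* Let $S$ be an upper set of $P_i$, and suppose that every object outside $S$ is another agent's top object. We show that every Pareto efficient deterministic allocation gives $i$ an object in $S$. Then $\varphi_i(P)(S)=1$, and $S$ is not a gain set.

Suppose instead that $i$ holds $a_0\notin S$. Given $a_l\notin S$, let $j_l\ne i$ be an agent whose top object is $a_l$, and let $a_{l+1}$ be the object that $j_l$ holds. By induction, these agents are distinct and so are these objects. Hence some $a_{r+1}$ lies in $S$. Giving $a_l$ to $j_l$ for each $l\le r$, and $a_{r+1}$ to $i$, is a Pareto improvement. $\square$

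**Lemma 6.** *If the three rankings agree outside a set $M$ of two objects, then $\Delta(P)=0$.*

*Proof.* Fix a common order on $A\setminus M$. Let $\mathcal T$ be the set of profiles that agree with this order and have $\Delta(P)\ne0$. Suppose that $\mathcal T$ is non-empty. In what follows, an agent only moves an object of $M$, within a gain set or within its complement. Such a move keeps the profile in $\mathcal T$.

At each profile in $\mathcal T$, some object of $M$ is bought and sold. Otherwise, every agent's row has non-negative mass on each upper set of the common order. These masses sum to zero across agents, which forces $\Delta(P)=0$.

*Case 1: At some profile in $\mathcal T$, both objects of $M$ are top objects.* Among such profiles, minimize the number of pairs $(i,a)$ such that $a\in M$ and $i$ ranks $a$ above some object outside $M$.

Some agent $i$ sells some $a\in M$. The objects she ranks above $a$ form a gain set, which contains her own top object. By Lemma 5, this set omits an object outside $M$. She can move $a$ to last place without changing any top object. This reduces the count, a contradiction.

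*Case 2: There is no such profile.* We first show that no profile in $\mathcal T$ has two agents with top objects in $M$. Otherwise they share a top object $z$. Write $M=\{y,z\}$. Among the profiles in $\mathcal T$ at which at least two agents rank $z$ first, maximize the number of agents who rank $z$ last.

Nobody sells $z$ at this profile. A seller who ranks it last would violate Lemma 5, and any other seller could move it to last place. So someone buys $y$ and can move it to the top. Another agent still ranks $z$ first, which puts us in Case 1.

A buyer of an object in $M$ can move it to the top. So there is a profile in $\mathcal T$ at which some agent $j$ ranks an object $z\in M$ first. Again write $M=\{y,z\}$. At every profile in $\mathcal T$ at which $j$ ranks $z$ first, the gain sets of the other two agents avoid $M$. Otherwise one of them could move an object of $M$ to the top, contrary to what we just showed.

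Some agent other than $j$ has a gain set. Let her move $z$ to just below it. She then sells $z$, and the buyer must be $j$. So $\{z\}$ is a gain set of $j$.

Let $j$ move $y$ to last place. She still buys $z$, so some other agent has a gain set. Let that agent move $y$ to just below it. She then sells $y$. But $j$ ranks $y$ last, and no gain set of the other two agents contains $y$. So nobody buys $y$, a contradiction. $\square$

*Proof of Theorem 3.* By Lemma 3, $\Delta$ is a combination of transfers, two-agent terms, and three-agent terms. A two-agent term has the form $\phi(P_k)C^{\{i,j\}}$, with $O_i=O_j$ a pair. There is one three-agent cycle term for each circuit $(O_1,O_2,O_3)$, and it has a constant weight.

**Step 1: The three-agent terms have weight zero.** Fix such a circuit, and let $K=O_1\cup O_2\cup O_3$, so that $|K|=3$. Since $L_{O_2}+L_{O_3}$ has dimension two, we can choose $a_j\in O_j\setminus\{o(O_j)\}$ so that $a_2-o(O_2)$ and $a_3-o(O_3)$ are independent.

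Apply $\Lambda_{O_j,a_j}$ in the variable $P_j$, for $j=1,2,3$, to the first row of $\Delta$. Choose the orders that define these functionals to list $A\setminus K$ first, in one common order. All the profiles involved then agree outside two objects of $K$. By Lemma 6, the result is zero.

By Lemma 2, this operation annihilates every term except the cycle term of our circuit:

- A transfer does not depend on its absorber's report.
- A two-agent term can survive only if two of $O_1,O_2,O_3$ are the same pair, which cannot happen in a three-agent circuit.
- The first row of the cycle term of another circuit $(O'_j)$ is affine in each $t_{O'_j}(P_j)$, and $O_j'\ne O_j$ for some $j$.

The cycle term of our circuit yields $\pm\det\big(a_2-o(O_2),\,a_3-o(O_3)\big)\,\big(a_1-o(O_1)\big)$, which is non-zero. Its weight is therefore zero.

**Step 2: No agent gains at a singleton or its complement.** Fix an agent $i$ and an object $x$. Let $P$ and $Q$ denote the reports of the other two agents, and put
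$$G(P,Q)=g_i(\{x\};P,Q)+g_i(A\setminus\{x\};P,Q)\ge0.$$
This is $\Delta_{ix}$ when $i$ ranks $x$ first, minus $\Delta_{ix}$ when she ranks it last. By Lemma 6, $G(P,Q)=0$ whenever $P$ and $Q$ agree outside $x$ and one other object.

For $c\ne x$, let $\chi_c$ equal $\frac12$ on orders that rank $c$ above $x$, and $-\frac12$ on the others. A transfer contributes to $G$ only if $i$ is its chooser, and it then contributes a function of a single report. A two-agent term contributes only if $i$ takes part and its pair contains $x$. By Step 1, $G$ is therefore a sum of functions of the forms
$$\phi(P),\qquad\phi(Q),\qquad\chi_c(P)\phi(Q),\qquad\chi_c(Q)\phi(P).\tag{2}$$

Draw independent scores $(s_a)_{a\in A}$ uniformly from $[0,1]$, and let $Q$ rank the objects by decreasing score. We consider three ways to draw $P$:

- under $\mathbb E_0$, redraw all the scores;
- under $\mathbb E_1$, redraw only the score of $x$;
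- under $\mathbb E_2$, redraw the scores of $x$ and of one other object, chosen uniformly.

Each of the three joint laws is symmetric in $(P,Q)$ and has uniform marginals. Given the original scores, the expectation of $\chi_c(P)$ is, respectively,
$$0,\qquad s_c-\tfrac12,\qquad\tfrac{m-2}{m-1}\big(s_c-\tfrac12\big).$$
It follows that $\mathbb E_0=(m-1)\mathbb E_2-(m-2)\mathbb E_1$ on every function in (2), and hence on $G$.

Both $\mathbb E_1G$ and $\mathbb E_2G$ are zero, so $\mathbb E_0G=0$. Since $G\ge0$ and the independent law has full support, $G=0$. Thus, for every $i$ and $x$,
$$g_i(\{x\};\cdot)=g_i(A\setminus\{x\};\cdot)=0.\tag{3}$$

**Step 3: Conclusion.** Call a set function **additive** if it has the form $S\mapsto\sum_{a\in S}\lambda_a$. We use the following observation. Let $p$ and $p'$ be pairs of objects, and suppose that
$$H(S)=(\text{additive})+\kappa\,\mathbf 1[p\subseteq S]+\kappa'\,\mathbf 1[p'\subseteq S]\tag{4}$$
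vanishes on singletons, on their complements, and on $A$. Then $H=0$. Indeed, the singletons force the additive part to vanish, and $S=A$ gives $\kappa+\kappa'=0$. This suffices if $p=p'$. Otherwise, taking $S=A\setminus\{x\}$ with $x\in p\setminus p'$ gives $\kappa'=0$.

Take an adjacent swap of a pair $p$ in $P_2$ and an adjacent swap of a pair $p'$ in $P_3$. Let $H$ be the double difference of $g_1$ across these swaps. Transfers chosen by agent 1 contribute nothing to $H$, and transfers absorbed by her contribute additive functions. A two-agent term with agent 2 contributes only if its pair is $p$, and one with agent 3 only if its pair is $p'$. For a pair $O$, the set function $\mathbf 1[O\cap S\ne\emptyset]$ is an additive function minus $\mathbf 1[O\subseteq S]$. So $H$ has the form (4), and by (3) it is zero.

Any two orders are connected by adjacent swaps. So $g_1$ is the sum of a function of $(S,P_2)$ and a function of $(S,P_3)$. The same holds for the other two agents.

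Now fix $P_3$. We can then write $\Delta_3=\alpha(P_1)+\beta(P_2)$, with $\alpha$ and $\beta$ taking values in $L_A$. The pair $(\Delta_1+\beta,\ \Delta_2+\alpha)$ lies in $\mathcal L(D_0)$ for two agents. Apply Lemma 3 to this pair, noting that $\beta$ contributes only an additive set function. The difference of $g_1$ across an adjacent swap in $P_2$ then has the form (4), with $\kappa'=0$. By (3), it is zero.

By symmetry, each $\Delta_i$ depends only on $P_i$. The three rows sum to zero, so each is constant. Finally, (3) gives $\Delta_{ix}=0$ whenever $i$ ranks $x$ first. Hence $\Delta=0$. $\square$
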